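\documentclass[11pt,english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Frequent hypercyclicity and weighted densities]{An exact criterion for frequent hypercyclicity with respect to weighted densities}
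\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which operators on a reflexive Banach space of non-trivial type are frequently hypercyclic for every weighted density whose weights satisfy $\alpha_n=o(\alpha_1+\dots+\alpha_n)$. They are exactly those which satisfy the frequent hypercyclicity criterion with unconditional convergence replaced by convergence for almost every choice of signs. This random criterion is sufficient on every separable Fr\'echet space. On a complex Hilbert space it means that the unimodular eigenvectors are spanning for the Lebesgue measure, so this spectral property can be read off from the return sets. We also show that perfectly spanning eigenvectors suffice for all monotone weights of this kind, and that on a Hilbert space these weights already force spanning unimodular eigenvectors.
\end{abstract}

\maketitle

\section{Introduction and notations}

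Throughout the paper $\N=\{1,2,\dots\}$, $\T$ is the unit circle and $(r_j)_{j\in\Z}$ is a family of independent symmetric random signs. A \emph{weight} is a sequence $(\alpha_k)_{k\geq1}$ of non-negative numbers whose partial sums $\sigma_n=\alpha_1+\dots+\alpha_n$ tend to infinity; we put $\sigma_0=0$. A weight defines the \emph{admissible matrix} $A=(\alpha_k/\sigma_n)_{k\leq n}$ and, whenever $\sigma_n>0$, the means
\[
M_n(u)=\frac1{\sigma_n}\sum_{k=1}^n\alpha_ku_k
\]
of a real sequence $u=(u_k)$.

\begin{definition}
The \emph{lower $A$-density} of $E\subset\N$ is $\underline d_A(E)=\liminf_nM_n(\one_E)$. We call $A$ \emph{diffuse} if $\alpha_n/\sigma_n\to0$, and \emph{monotone} if $(\alpha_k)$ is eventually monotone.
\end{definition}

Let $X\neq\{0\}$ be a separable Fr\'echet space, real or complex, and let $T$ be an operator on $X$, that is, a continuous linear map. For $x\in X$ and $U\subset X$ we write $N(x,U)=\{n\in\N:T^nx\in U\}$.

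\begin{definition}
A sequence $(T_n)$ of operators on $X$ is \emph{$A$-frequently universal} if some $x\in X$ satisfies $\underline d_A(\{n:T_nx\in U\})>0$ for all non-empty open sets $U$. When $T_n=T^n$, both $T$ and $x$ are called \emph{$A$-frequently hypercyclic}.
\end{definition}

The constant weight gives the frequently hypercyclic operators of Bayart and Grivaux \cite{BG}. The basic tool for producing them is the following criterion, which we state in the form due to Bonilla and Grosse-Erdmann \cite{BoGE}.

\begin{theorem}[Frequent Hypercyclicity Criterion]\label{fhcc}
Assume that there are a dense set $X_0\subset X$ and a map $S:X_0\to X_0$ such that, for each $y\in X_0$, one has $TSy=y$ and the series $\sum T^ny$ and $\sum S^ny$ converge unconditionally. Then $T$ is frequently hypercyclic and its periodic points are dense.
\end{theorem}

Ernst and Mouze \cite{EM1,EM2} discovered that these hypotheses give much more. They imply $A$-frequent hypercyclicity for a whole scale of diffuse monotone matrices, up to the weights $\exp(k/h(\log k))$ where $h$ is a regular function tending slowly to infinity. They also proved that no operator is $A$-frequently hypercyclic for the weight $e^k$, which is not diffuse, and that ordinary frequent hypercyclicity does not imply the stronger properties. Further studies of weighted densities in linear dynamics include \cite{CEMM,EEM,Menet}, and general families of return sets are treated in \cite{BMPP}.

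These results describe what the criterion yields. Here we ask the inverse question: \emph{which operators are $A$-frequently hypercyclic for every diffuse matrix $A$?} For plain hypercyclicity, the corresponding question is answered by the theorem of B\`es and Peris \cite{BP}, which identifies the Hypercyclicity Criterion with a dynamical property. In the frequent setting we know of converse statements only for special classes, such as weighted shifts on $\ell^p$ \cite{BR}. The answer involves the following weakening of the hypotheses of Theorem \ref{fhcc}.

\begin{definition}
A \emph{full orbit} of $y\in X$ is a sequence $(h_j)_{j\in\Z}$ with $h_0=y$ and $Th_j=h_{j+1}$ for all $j$. Let $\mathcal R(T)$ be the linear subspace of those $y$ which have a full orbit such that $\sum_{j\geq0}r_jh_j$ and $\sum_{j<0}r_jh_j$ converge almost surely. We say that $T$ satisfies the \emph{random criterion} if $\mathcal R(T)$ is dense in $X$.
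\end{definition}

We first prove that the random criterion implies $A$-frequent hypercyclicity for every diffuse $A$, with no regularity assumption on the weight (Theorem \ref{sufficient}). Our main result is that the converse holds on every reflexive Banach space of non-trivial type, in particular on every uniformly convex space (Theorem \ref{main}). On such a space,
\[
T\text{ is $A$-frequently hypercyclic for every diffuse }A\iff T\text{ satisfies the random criterion}.
\]

On a complex Hilbert space this becomes a spectral statement. Recall that the unimodular eigenvectors of $T$ are \emph{spanning} if their linear span is dense. They are \emph{perfectly spanning} (respectively \emph{Lebesgue spanning}) if this remains true after any countable (respectively Lebesgue null) set of eigenvalues is discarded. We show that a Hilbert space operator is $A$-frequently hypercyclic for every diffuse $A$ if and only if its unimodular eigenvectors are Lebesgue spanning (Theorem \ref{hilbert}). Monotone weights require less. Perfectly spanning eigenvectors give $A$-frequent hypercyclicity for every diffuse monotone $A$ on any complex Banach space, and on a Hilbert space this property in turn forces spanning unimodular eigenvectors (Theorems \ref{perfect} and \ref{spanning}).

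For the natural density, the sufficiency of such conditions is known. Random series along full orbits produce mixing measures \cite{Ag,MP}, and perfectly spanning eigenvectors imply frequent hypercyclicity \cite{BM,Gr}. The closest result is that of Bayart, Grivaux, Matheron and Menet \cite{BGMM}: on spaces of type $2$, Lebesgue spanning eigenvectors give frequent visits along any prescribed sets of positive lower density. All these proofs rest on pointwise ergodic theorems, and that method cannot reach all diffuse weights. Indeed, every ergodic measure of full support gives measure zero to the $A$-frequently hypercyclic vectors for some diffuse monotone $A$ (Remark \ref{null}).

So the signs cannot be taken at random, and choosing them is a discrepancy problem. We solve it with the technique behind the recent proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}, in the form given by Karingula and Lovett \cite{KL}, together with Royen's Gaussian correlation inequality \cite{Ro} and the Bednorz--Lata{\l}a theorem \cite{BL}. For the converse, we show that well chosen weights force combinatorial independence, in the sense of \cite{KeLi}, among bounded pieces of orbits. Pisier's $K$-convexity theorem \cite{Pi} then turns this independence into full orbits.

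Section \ref{signs} contains the construction of the signs. The random criterion is shown to be sufficient in Section \ref{crit} and necessary in Section \ref{conv}. Section \ref{further} deals with monotone weights. The examples of Section \ref{examples} show that the conditions under study are distinct and that the converse fails on $\ell^1$.

\section{Construction of a balanced sequence of signs}\label{signs}

We want signs $\eps_n$ for which the sums $\sum_n\eps_nh_{m-n}$ are, \emph{for all $m$ at once}, at most a constant times the average size of $\sum_jr_jh_j$.

If $P$ is a probability measure on $\R^d$ and $v\in\R^d$, we denote by $P^v$ the image of $P$ under $z\mapsto z+v$. We set $\Delta(P,v)=\frac12\|P-P^v\|$, where $\|\cdot\|$ is the total variation norm. The first lemma and its proof are due to Karingula and Lovett \cite{KL}, following \cite{GFL}. We include the argument because we need it for measures which are not discrete.

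\begin{lemma}\label{KL}
Let $P$ be a compactly supported probability measure on $\R^d$ with barycenter $b$. Let $v_1,\dots,v_n\in\R^d$ satisfy $\Delta(P,6v_i)\leq1/3$. Then there are signs $\eps_i\in\{-1,1\}$ such that $b+\sum_i\eps_iv_i\in\conv(\supp P)$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, in all dimensions simultaneously. The case $n=0$ is clear. Put $u=3v_n$ and consider the probability measure
\[
Q=\tfrac12(P^u\vee P^{-u})\otimes\delta_0+\tfrac12(P^u\wedge P^{-u})\otimes\delta_1
\]
on $\R^{d+1}$. Its barycenter is $(b,\beta)$ with $\beta=\frac12(1-\Delta(P,2u))\geq1/3$. Applying the inequality
\[
|s\vee t-s'\vee t'|+|s\wedge t-s'\wedge t'|\leq|s-s'|+|t-t'|
\]
to densities gives $\Delta(Q,(v,0))\leq\Delta(P,v)$ for all $v$. By the induction hypothesis there are $\eps_1,\dots,\eps_{n-1}$ such that, with $z=b+\sum_{i<n}\eps_iv_i$, the point $(z,\beta)$ is a convex combination $\sum_kc_k(z_k,t_k)$ of points of $\supp Q$.

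If $t_k=1$, both points $z_k\pm u$ lie in $\supp P$. If $t_k=0$, then $z_k+\theta_ku\in\supp P$ for some sign $\theta_k$. Let $\theta=\sum_{t_k=0}c_k\theta_k$. Then $z+tu\in\conv(\supp P)$ for every $t\in[\theta-\beta,\theta+\beta]$. Since $|\theta|\leq2/3$, this interval contains $1/3$ or $-1/3$, which provides $\eps_n$.
\end{proof}

To apply the lemma we need a nearly invariant measure carried by an intersection of many convex sets. It will come from a function of small Dirichlet energy; for the use of such energies in the Koml\'os problem, see \cite{AS}.

Let $\gamma$ be the standard Gaussian measure on $\R^d$. Let $\Pi_k$ be the orthogonal projection of $L^2(\gamma)$ onto the span of the Hermite polynomials of degree $k$; it has finite rank. We use the Ornstein--Uhlenbeck semigroup and its energy,
\[
O_t=\sum_{k\geq0}e^{-kt}\Pi_k,\qquad \mathcal D(\varphi)=\int|\nabla\varphi|^2\,d\gamma=\sum_{k\geq0}k\|\Pi_k\varphi\|_2^2.
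\]
The Gaussian correlation inequality \cite{Ro} (see also \cite{LM}) states that $\mu(K\cap K')\geq\mu(K)\mu(K')$ for every centered Gaussian measure $\mu$ on a Euclidean space and all closed symmetric convex sets $K,K'$.

\begin{lemma}\label{energy}
Let $K_1,\dots,K_N\subset\R^d$ be closed, symmetric and convex. Assume that for each $i$ some unit vector $\varphi_i\in L^2(\gamma)$ vanishes outside $K_i$ and satisfies $\mathcal D(\varphi_i)\leq\Lambda$. Then some unit vector $\psi\in L^2(\gamma)$ vanishes outside $\bigcap_iK_i$ and satisfies $\mathcal D(\psi)\leq N\Lambda$.
\end{lemma}

\begin{proof}
For $t>0$ and a closed set $K$, let $\rho_t(K)$ be the norm of the compact non-negative operator $Q=\one_KO_t\one_K$. Since $Q$ preserves positivity, it has a unit eigenvector $f\geq0$ for the eigenvalue $\rho_t(K)$. Hence
\[
\rho_t(K)^k\langle1,f\rangle^2\leq\langle Q^k1,1\rangle\leq\rho_t(K)^k .
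\]
If $(\xi_s)_{s\geq0}$ is the stationary Ornstein--Uhlenbeck process, this gives
\[
\rho_t(K)=\lim_{k\to\infty}\mathbb P\big((\xi_0,\xi_t,\dots,\xi_{kt})\in K^{k+1}\big)^{1/k}.
\]
Now take $K=\bigcap_iK_i$. The vector $(\xi_0,\dots,\xi_{kt})$ is centered Gaussian, and the sets $K_i^{k+1}$ are symmetric and convex. The correlation inequality, followed by Jensen's inequality, yields
\[
\rho_t(K)\geq\prod_i\rho_t(K_i)\geq\prod_i\langle O_t\varphi_i,\varphi_i\rangle\geq e^{-tN\Lambda}.
\]
So there is a unit vector $\psi_t$, vanishing outside $K$, such that
\begin{equation}\label{eqenergy}
\sum_{k\geq0}\frac{1-e^{-kt}}t\,\|\Pi_k\psi_t\|_2^2=\frac{1-\rho_t(K)}t\leq N\Lambda .
\end{equation}
Let $\psi$ be a weak limit of $\psi_t$ along a sequence $t\to0$. It vanishes outside $K$, and $\Pi_k\psi_t\to\Pi_k\psi$ in norm for each $k$. By \eqref{eqenergy} we have $\limsup_{t\to0}\sum_{k\geq k_0}\|\Pi_k\psi_t\|_2^2\leq N\Lambda/k_0$ for every $k_0\geq1$, so $\|\psi\|_2=1$. Fatou's lemma in \eqref{eqenergy} gives $\mathcal D(\psi)\leq N\Lambda$.
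\end{proof}

Let $G=\Z/N\Z$ and let $(e_n)_{n\in G}$ be the canonical basis of $\R^G$. For $a\in\R^G$ and $m\in G$ we put $\tau_ma=\sum_na_ne_{m-n}$.

\begin{lemma}\label{measure}
Let $\nu$ be a seminorm on $\R^G$ with $\int\nu\,d\gamma\leq1$. Then the compact symmetric convex set
\[
K=\{a\in\R^G:\ \nu(\tau_ma)+|a_m|\leq5\text{ for all }m\in G\}
\]
carries a probability measure $P$ such that $\Delta(P,te_n)\leq7|t|$ for all $n\in G$ and $t\in\R$.
\end{lemma}

\begin{proof}
The seminorm $\nu'(a)=\nu(a)+|a_0|$ has Gaussian mean at most $2$. A linear form $\langle\theta,\cdot\rangle$ dominated by $\nu'$ therefore satisfies $\sqrt{2/\pi}\,|\theta|\leq2$, so $\nu'$ is $3$-Lipschitz. The function $\varphi=\min(1,(5-\nu')^+)$ then satisfies
\[
\mathcal D(\varphi)\leq9,\qquad\|\varphi\|_2^2\geq\gamma(\nu'\leq4)\geq1/2 .
\]
The maps $\tau_m$ permute the coordinates, so Lemma \ref{energy} applies to the $N$ functions $\varphi\circ\tau_m/\|\varphi\|_2$ with $\Lambda=18$. We get a unit vector $\psi$, vanishing outside $K$, with $\mathcal D(\psi)\leq18N$.

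Put $u(a)=(2\pi)^{-N/4}e^{-|a|^2/4}\psi(a)$, so that $P_0=u^2\,da$ is a probability measure on $K$. Since $|a|^2\leq25N$ on $K$,
\[
\int|\nabla u|^2\,da=\int\Big|\nabla\psi-\frac a2\psi\Big|^2d\gamma\leq36N+\frac{25}2N\leq49N .
\]
By the Cauchy--Schwarz inequality,
\[
\Delta(P_0,te_n)\leq\|u-u(\cdot-te_n)\|_{L^2(da)}\leq|t|\,\|\partial_nu\|_{L^2(da)}.
\]
Let $P$ be the average of the images of $P_0$ under the $N$ cyclic shifts of the coordinates. These shifts preserve $K$, and
\[
\Delta(P,te_n)\leq\frac{|t|}N\sum_{j\in G}\|\partial_ju\|_{L^2(da)}\leq7|t|.\qedhere
\]
\end{proof}

We pass from Gaussian variables to signs with the theorem of Bednorz and Lata{\l}a \cite[Theorem 1.1]{BL}. It provides an absolute constant $L_0$ such that every $\Theta\subset\R^d$ with $\E\sup_{\theta\in\Theta}\sum_jr_j\theta_j\leq1$ is contained in a sum $\Theta_1+\Theta_2$ with
\[
\sup_{\theta\in\Theta_1}\|\theta\|_1\leq L_0\qquad\text{and}\qquad\int\sup_{\theta\in\Theta_2}\langle\theta,a\rangle\,d\gamma(a)\leq L_0 .
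\]
Below, $c_{00}(\Z)$ is the space of finitely supported real sequences and $(e_j)_{j\in\Z}$ is its canonical basis.

\begin{proposition}\label{balance}
There is an absolute constant $\kappa$ with the following property. Let $\nu$ be a seminorm on $c_{00}(\Z)$ such that $\E\,\nu(\sum_{j\in F}r_je_j)\leq1$ for every finite $F\subset\Z$. Let $D_1,\dots,D_k$ be disjoint finite subsets of $\N$ with union $E$, and let $\alpha_n\geq0$ for $n\in E$. Then there are signs $(\eps_n)_{n\in E}$ such that
\[
\sup_{m\in\Z}\nu\Big(\sum_{n\in E}\eps_ne_{m-n}\Big)\leq\kappa\qquad\text{and}\qquad\Big|\sum_{n\in D_i}\eps_n\alpha_n\Big|\leq\kappa\max_{n\in D_i}\alpha_n\quad(1\leq i\leq k).
\]
\end{proposition}

\begin{proof}
We may assume that the sets $D_i$ are non-empty. There are finitely many choices of signs, so it is enough to obtain the first estimate for $|m|\leq R$, where $R\in\N$ is arbitrary. Let $L=R+\max E$, and identify $\{-L,\dots,L\}$ with $G=\Z/(2L+1)\Z$. Then $\nu$ restricts to a seminorm on $\R^G$. If $a$ is supported in $E$ and $|m|\leq R$, no reduction modulo $2L+1$ occurs in $\tau_ma=\sum_{n\in E}a_ne_{m-n}$.

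Apply the Bednorz--Lata{\l}a theorem to the set $\Theta$ of all $\theta\in\R^G$ with $\langle\theta,\cdot\rangle\leq\nu$, and put
\[
\nu_0(a)=\frac1{2L_0}\sup_{\theta,\theta'\in\Theta_2}\langle\theta-\theta',a\rangle .
\]
We have $\int\nu_0\,d\gamma\leq1$. In particular $\nu_0$ is finite everywhere, and it is a seminorm. Since $0\in\Theta$, we have $\Theta\subset(\Theta_1-\Theta_1)+(\Theta_2-\Theta_2)$, whence
\begin{equation}\label{eqBL}
\nu(a)\leq2L_0\big(\|a\|_\infty+\nu_0(a)\big)\qquad(a\in\R^G).
\end{equation}

Let $K$ and $P$ be given by Lemma \ref{measure} for $\nu_0$. Let $P'$ be the product of $P$ with the uniform measure on $[-\frac12,\frac12]^k$, and let $(f_i)$ be the canonical basis of $\R^k$. With the convention $0/0=0$, set
\[
v_n=\frac1{144}\Big(e_n,\ \frac{\alpha_n}{\max_{j\in D_i}\alpha_j}\,f_i\Big)\qquad(n\in D_i).
\]
Then $\Delta(P',6v_n)\leq(7+1)/24=1/3$. By Lemma \ref{KL} there are signs for which $\sum_n\eps_nv_n$ is a difference of two points of $K\times[-\frac12,\frac12]^k$. This sum therefore lies in $2K\times[-1,1]^k$. The last $k$ coordinates give the second estimate with the constant $144$. The first ones give $\nu_0(\tau_m\eps)\leq1440$ for all $m\in G$, where $\eps=\sum_{n\in E}\eps_ne_n$. We conclude by \eqref{eqBL}.
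\end{proof}

\section{The random criterion and densities}\label{crit}

As in the classical proof of Theorem \ref{fhcc}, we need well separated sets of visiting times. We build them in blocks, on each of which the signs will be balanced.

\begin{lemma}\label{sets}
Let $A$ be diffuse and let $(N_l)_{l\geq1}$ be positive integers. There are pairwise disjoint finite sets $D_{i,l}\subset\N$ $(i,l\geq1)$ and numbers $\beta_i=o(2^i)$ such that, with $E_l=\bigcup_iD_{i,l}$:
\begin{enumerate}[\rm(a)]
\item $E_l\subset[N_l,\infty)$, and $|n-n'|\geq\max(N_k,N_l)$ for distinct $n\in E_k$ and $n'\in E_l$;
\item $\sigma_n\leq2^{i+1}$ and $\alpha_n\leq\beta_i$ for all $n\in D_{i,l}$;
\item $\sum_{n\in D_{i,l}}\alpha_n\geq2^{i-l}/N_l-3\beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_i=\max\{\alpha_n:\sigma_{n-1}\leq2^{i+1}\}$. Since $\alpha_n/\sigma_{n-1}\to0$, we have $\beta_i=o(2^i)$. The sets
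\[
J_{i,l}=\{n\in\N:\ 2^i(1+2^{-l})<\sigma_n\leq2^i(1+2^{1-l})\}
\]
are pairwise disjoint finite intervals. Their elements satisfy (b), and the total weight of $J_{i,l}$ is at least $2^{i-l}-\beta_i$. Delete the first $N_l$ and the last $N_l$ elements of $J_{i,l}$, which costs a weight of at most $2N_l\beta_i$. Split what remains into residue classes modulo $N_l$, and let $D_{i,l}$ be a class of largest weight. Then (a) and (c) hold.
\end{proof}

Assume now that $T$ satisfies the random criterion and that $A$ is diffuse. Let $(p_l)$ be an increasing sequence of seminorms defining the topology of $X$. Choose $y_1,y_2,\dots$ in $\mathcal R(T)$ so that each non-empty open set contains $y_l$ for infinitely many $l$. Let $(h^k_j)_{j\in\Z}$ be a full orbit of $y_k$ as in the definition of $\mathcal R(T)$.

By Kahane's theorem, an almost surely convergent Rademacher series in a Banach space converges in $L^1$; moreover, deleting terms does not increase the mean norm of a Rademacher sum (see \cite{LT}). We apply this in the completion of $X/\ker p_l$. It gives integers $1\leq N_1<N_2<\cdots$ such that
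\begin{equation}\label{tails}
\E\,p_l\Big(\sum_{j\in F}r_jh_j^k\Big)\leq4^{-l}\qquad\text{for all $k\leq l$ and all finite }F\subset\{j:|j|\geq N_l\}.
\end{equation}
Let $D_{i,l}$, $E_l$ and $\beta_i$ be given by Lemma \ref{sets}.

\begin{lemma}\label{vectors}
For each $k\geq1$ there are $x_k\in X$ and signs $(\eps_n)_{n\in E_k}$ such that $|\sum_{n\in D_{i,k}}\eps_n\alpha_n|\leq\kappa\beta_i$ for all $i$, and
\begin{equation}\label{approx}
p_l\Big(T^mx_k-\sum_{n\in E_k,\ |m-n|<N_l}\eps_nh^k_{m-n}\Big)\leq\kappa2^{-l}\qquad(l\geq k,\ m\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Define a seminorm on $c_{00}(\Z)$ by the finite sum
\[
\nu(a)=\sum_{l\geq k}2^l\,p_l\Big(\sum_{|j|\geq N_l}a_jh_j^k\Big).
\]
By \eqref{tails} it satisfies the hypothesis of Proposition \ref{balance}. For $R\in\N$, apply that proposition to $D_{1,k},\dots,D_{R,k}$. Call the signs $\eps^R_n$, and put $\eps_n^R=0$ for the other $n\in E_k$. The vector $x^R=\sum_n\eps_n^Rh^k_{-n}$ satisfies $T^mx^R=\sum_n\eps_n^Rh^k_{m-n}$. Hence \eqref{approx} holds with $x^R$ and $\eps^R$ in place of $x_k$ and $\eps$.

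Pass to a subsequence along which, for each $n\in E_k$, the number $\eps_n^R$ is eventually equal to a sign $\eps_n$. The case $m=0$ then shows that
\[
\limsup_{R,R'\to\infty}p_l(x^R-x^{R'})\leq2\kappa2^{-l}\qquad(l\geq k).
\]
Since the seminorms increase, $(x^R)$ is a Cauchy sequence. Let $x_k$ be its limit. All the required inequalities pass to the limit.
\end{proof}

\begin{theorem}\label{sufficient}
Let $T$ be an operator on a separable Fr\'echet space. If $T$ satisfies the random criterion, then it is $A$-frequently hypercyclic for every diffuse matrix $A$.
\end{theorem}

\begin{proof}
Taking $m=0$ and $l=k$ in \eqref{approx} gives $p_k(x_k)\leq\kappa2^{-k}$, so $x=\sum_kx_k$ converges. Let $m\in E_l$. By \eqref{approx} and Lemma \ref{sets}(a),
\begin{align*}
p_l(T^mx_k)&\leq\kappa2^{-l}&&\text{for }k<l,\\
p_l(T^mx_l-\eps_my_l)&\leq\kappa2^{-l},\\
p_l(T^mx_k)\leq p_k(T^mx_k)&\leq\kappa2^{-k}&&\text{for }k>l.
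\end{align*}
Thus $p_l(T^mx-\eps_my_l)\leq\kappa(l+1)2^{-l}$. Consequently, for each non-empty open set $U$ there is $l$ such that $N(x,U)$ contains $E_l^+=\{m\in E_l:\eps_m=1\}$.

By Lemmas \ref{sets}(c) and \ref{vectors}, the weight of $E_l^+\cap D_{i,l}$ is at least $\frac12\big(2^{i-l}/N_l-(3+\kappa)\beta_i\big)$. If $2^{i+1}<\sigma_n\leq2^{i+2}$, then $D_{i,l}\subset[1,n]$. Therefore $\underline d_A(E_l^+)\geq2^{-l-3}/N_l>0$.
\end{proof}

\section{The converse of the criterion}\label{conv}

From now on $X$ is a separable Banach space. We start with the weights against which $T$ will be tested. Weights of the same form are used for upper densities in \cite{EEM}.

\begin{lemma}\label{weights}
Let $(q_l)$ be positive integers. Cut $\N$ into consecutive intervals: first $q_1$ intervals of length $1^2$, then $q_2$ intervals of length $2^2$, and so on. There is a diffuse monotone matrix $A$ such that every set of positive lower $A$-density meets all but finitely many of these intervals.
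\end{lemma}

\begin{proof}
Let $l(k)^2$ be the length of the interval containing $k$, and define $\alpha_k=(1+\sigma_{k-1})/l(k)$ inductively. Then $1+\sigma_k=(1+\sigma_{k-1})(1+1/l(k))$, so that
\[
\frac{\alpha_{k+1}}{\alpha_k}=\frac{l(k)+1}{l(k+1)}\geq1\qquad\text{and}\qquad\frac{\alpha_k}{\sigma_k}\leq\frac2{l(k)}\to0 .
\]
If $E$ misses one of the intervals, say $(k,k+l^2]$, then
\[
M_{k+l^2}(\one_E)\leq\frac{\sigma_k}{\sigma_{k+l^2}}\leq\frac{1+\sigma_k}{1+\sigma_{k+l^2}}=\Big(1+\frac1l\Big)^{-l^2}\leq2^{-l}.\qedhere
\]
\end{proof}

\begin{remark}\label{null}
Let $\mu$ be an ergodic $T$-invariant probability measure of full support, and let $U,W$ be disjoint non-empty open sets with $0\in W$. The set $\bigcap_{0\leq j<2l^2}T^{-j}W$ has positive measure. So if $q_l$ is large enough, then with probability at least $1-2^{-l}$ the set $N(x,U)$ misses one of the intervals of length $l^2$. For the resulting matrix $A$, the $A$-frequently hypercyclic vectors form a $\mu$-null set.
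\end{remark}

For finite sets of integers, $C<C'$ means $\max C<\min C'$. Given $U,W\subset X$, we say that $x$ \emph{splits} $C$ if $C$ meets both $N(x,U)$ and $N(x,W)$. We shall work with the following hereditary property:
\begin{enumerate}
\item[(H)] for every increasing sequence $(n_k)$ in $\N$ and every diffuse monotone matrix $A$, the sequence $(T^{n_k})_{k\geq1}$ is $A$-frequently universal.
\end{enumerate}

\begin{lemma}\label{split}
Assume {\rm(H)}, and let $U,W$ be non-empty open sets. There is $s\in\N$ such that, for any finite list $C_1<\dots<C_q$ of $s$-element subsets of $\N$, a single vector splits all the $C_i$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $l$ there is an ordered list of $q_l$ sets of size $l^2$ which cannot all be split by one vector. This remains true after translating the list by any $t\geq0$, as one sees by replacing $x$ with $T^tx$. Place these lists one after another, and let $(n_k)$ enumerate the union of all their sets. In terms of the index $k$, the sets become the intervals of Lemma \ref{weights}. Let $A$ be the matrix of that lemma. An $A$-frequently universal vector for $(T^{n_k})$ splits all but finitely many of the sets. It therefore splits a whole list, which is a contradiction.
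\end{proof}

A family of words $\mathcal H\subset\{-1,0,1\}^n$ \emph{shatters} $J\subset\{1,\dots,n\}$ if every element of $\{-1,1\}^J$ is the restriction of a word of $\mathcal H$. The next lemma is of Sauer--Shelah type and is close to the combinatorial lemmas of Kerr and Li \cite{KeLi}. The halving procedure in its proof comes from Alon, Hanneke, Holzman and Moran \cite{AHHM}.

\begin{lemma}\label{shatter}
For each $s\in\N$ there is $c>0$ with the following property. Let $q\in\N$, $n=2sq$ and $I_i=\{2s(i-1)+1,\dots,2si\}$ for $1\leq i\leq q$. Let $\mathcal H\subset\{-1,0,1\}^n$. Assume that for any $s$-element sets $C_i\subset I_i$, some word of $\mathcal H$ takes both values $1$ and $-1$ on every $C_i$. Then $\mathcal H$ shatters a set with more than $cn$ elements.
\end{lemma}

\begin{proof}
Let $\phi$ be the binary entropy function, so that $\sum_{i\leq tn}\binom ni\leq2^{\phi(t)n}$ for $0<t\leq1/2$. Choose $c\in(0,1/2)$ with
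\[
\phi(c)\leq1/2\qquad\text{and}\qquad2^{2s\phi(\phi(c))}(1-4^{-s})<1 .
\]
Suppose that every set shattered by $\mathcal H$ has at most $cn$ elements.

For $\mathcal G\subset\mathcal H$, let $\sh(\mathcal G)$ be the number of sets shattered by $\mathcal G$. Thus $\sh(\mathcal H)\leq2^{\phi(c)n}$, and $\sh(\mathcal G)\geq1$ if $\mathcal G\neq\emptyset$. Put $\mathcal G_{j,\pm1}=\{w\in\mathcal G:w_j=\pm1\}$. A set $J$ shattered by one of these two families does not contain $j$ and is shattered by $\mathcal G$. If $J$ is shattered by both, then $\mathcal G$ shatters $J\cup\{j\}$ as well. Hence
\begin{equation}\label{halve}
\sh(\mathcal G)\geq\sh(\mathcal G_{j,1})+\sh(\mathcal G_{j,-1}).
\end{equation}

To each $w\in\mathcal H$ we attach a word $f\in\{-1,1\}^n$ as follows. Start with $\mathcal G=\mathcal H$ and examine $j=1,\dots,n$ in turn. Let $\theta$ be the sign maximizing $\sh(\mathcal G_{j,\theta})$, with $\theta=1$ in case of a tie. If $w_j\neq-\theta$, set $f_j=\theta$ and keep $\mathcal G$. If $w_j=-\theta$, call $j$ a mistake, set $f_j=-\theta$ and replace $\mathcal G$ by $\mathcal G_{j,-\theta}$.

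We have $f_j=w_j$ whenever $w_j\neq0$. The word $w$ always stays in $\mathcal G$, so by \eqref{halve} there are at most $\phi(c)n$ mistakes. The set of mistakes determines $f$. Therefore at most $2^{\phi(\phi(c))n}$ words $f$ arise.

Now choose the $s$-element sets $C_i\subset I_i$ uniformly and independently. A given $f\in\{-1,1\}^n$ is constant on at least one $s$-element subset of each $I_i$. So it is non-constant on every $C_i$ with probability at most $(1-4^{-s})^q$. By hypothesis, for every choice of the $C_i$ this happens for one of our words $f$. Thus $1\leq2^{\phi(\phi(c))n}(1-4^{-s})^q<1$, which is absurd.
\end{proof}

The geometry of $X$ enters only at the last step. If $X$ has non-trivial type, Pisier's theorem \cite{Pi} gives a constant $K_X$ such that
\begin{equation}\label{Kconv}
\Big\|\sum_{j\in J}r_j\,\E(r_jf)\Big\|_{L^2(X)}\leq K_X\|f\|_{L^2(X)}
\end{equation}
for every finite set $J$ and every $X$-valued function $f$ of $(r_j)_{j\in J}$.

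\begin{proposition}\label{necessary}
Let $X$ be reflexive and of non-trivial type. Then {\rm(H)} implies the random criterion.
\end{proposition}

\begin{proof}
Fix $y\neq0$ and $0<\eta<\|y\|/2$. Let $U$ and $W$ be the disjoint open balls of radius $\eta$ centered at $y$ and at $0$. Take $s$ from Lemma \ref{split} and $c$ from Lemma \ref{shatter}, and put $B=\eta\max(1,\|T\|)^{4s}$. Let $q\in\N$ and $n=2sq$.

\smallskip
\emph{Step 1: independent pieces of orbits.} To each $x$ with $\max_{1\leq t\leq n}\|T^tx\|\leq B$ we associate the word whose $t$-th letter is $1$ if $T^tx\in U$, is $-1$ if $T^tx\in W$, and is $0$ otherwise. We check that the family $\mathcal H$ of these words satisfies the hypothesis of Lemma \ref{shatter}.

Given $C_i\subset I_i$, choose $x'$ which splits $\{1,\dots,s\},\,2s+C_1,\dots,2s+C_q$. Then $x=T^{2s}x'$ splits each $C_i$. If $t\in I_i$, there is $t'\in I_i$ with $T^{t'}x'\in W$. Since $0<t+2s-t'<4s$, we get $\|T^tx\|\leq B$, as required.

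We thus obtain $J\subset\{1,\dots,n\}$ with $|J|>cn$, and vectors $x_\omega$ indexed by $\omega\in\{-1,1\}^J$, such that $\|T^tx_\omega\|\leq B$ for $1\leq t\leq n$ and, for $j\in J$,
\[
T^jx_\omega\in U\ \text{ if }\omega_j=1,\qquad T^jx_\omega\in W\ \text{ if }\omega_j=-1 .
\]

\smallskip
\emph{Step 2: linearization.} Let $r=(r_j)_{j\in J}$ and $z_j=2\,\E(r_jx_r)$ for $j\in J$. Then $T^jz_j$ is an average of points of $U$ minus an average of points of $W$, so $\|T^jz_j-y\|\leq2\eta$. For $1\leq t\leq n$ we have $\|T^tz_j\|\leq2B$. Moreover \eqref{Kconv}, applied to $f=T^tx_r$, gives
\begin{equation}\label{rows}
\Big\|\sum_{j\in J'}r_jT^tz_j\Big\|_{L^2(X)}\leq2K_XB\qquad(1\leq t\leq n)
\end{equation}
for $J'=J$, and hence for every $J'\subset J$.

\smallskip
\emph{Step 3: averaging.} For $m\in\Z$ define
\[
h_m^{(q)}=\frac1{|J|}\sum_{j\in J,\ 1\leq j+m\leq n}T^{j+m}z_j .
\]
Then $\|h^{(q)}_m\|\leq2B$ and $\|h_0^{(q)}-y\|\leq2\eta$. The sums defining $Th^{(q)}_m$ and $h^{(q)}_{m+1}$ differ by at most two terms, so
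\[
\|Th_m^{(q)}-h_{m+1}^{(q)}\|\leq\frac{2B(1+\|T\|)}{cn}.
\]
For a finite set $F\subset\Z$, grouping the terms according to $t=j+m$ gives
\[
\sum_{m\in F}r_mh_m^{(q)}=\frac1{|J|}\sum_{t=1}^n\ \sum_{j\in J,\ t-j\in F}r_{t-j}T^tz_j .
\]
For fixed $t$ the signs $r_{t-j}$ are independent, so \eqref{rows} applies to each inner sum. Therefore
\begin{equation}\label{bound}
\Big\|\sum_{m\in F}r_mh_m^{(q)}\Big\|_{L^2(X)}\leq\frac{2K_XB}c .
\end{equation}

\smallskip
\emph{Step 4: passage to the limit.} The constants $B$ and $c$ do not depend on $q$. By reflexivity and a diagonal argument, there is a sequence $q\to\infty$ along which each $h_m^{(q)}$ converges weakly to some $h_m$. Then $Th_m=h_{m+1}$ and $\|h_0-y\|\leq2\eta$. By weak lower semicontinuity of the norm, \eqref{bound} holds for $(h_m)$. The partial sums of $\sum_{m\geq0}r_mh_m$ and of $\sum_{m<0}r_mh_m$ are thus $L^2$-bounded martingales in a reflexive space, so they converge almost surely (see \cite{DU}). Hence $h_0\in\mathcal R(T)$, and $\mathcal R(T)$ is dense.
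\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a separable reflexive Banach space of non-trivial type and let $T$ be an operator on $X$. The following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $T$ is $A$-frequently hypercyclic for every diffuse matrix $A$;
\item every subsequence $(T^{n_k})$ is $A$-frequently universal for every diffuse monotone matrix $A$;
\item $T$ satisfies the random criterion.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (1) implies (2), give the weight $\alpha_k$ to the integer $n_k$ and the weight $0$ to all other integers; this defines a diffuse matrix. Proposition \ref{necessary} shows that (2) implies (3), and Theorem \ref{sufficient} that (3) implies (1).
\end{proof}

On a Hilbert space, the correspondence between full orbits and eigenvector fields, familiar from \cite{BG}, turns this into a spectral characterization.

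\begin{theorem}\label{hilbert}
For an operator $T$ on a separable complex Hilbert space $X$, the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $T$ is $A$-frequently hypercyclic for every diffuse matrix $A$;
\item the vectors having a full orbit with $\sum_{j\in\Z}\|h_j\|^2<\infty$ are dense;
\item the unimodular eigenvectors of $T$ are Lebesgue spanning.
\end{enumerate}
\end{theorem}

\begin{proof}
A Rademacher series in a Hilbert space converges almost surely if and only if its terms are square summable. So (1) and (2) are equivalent by Theorem \ref{main}.

Let $d\lambda$ be the normalized Lebesgue measure on $\T$. The formula $h_j=\int\lambda^j\Phi(\lambda)\,d\lambda$ identifies the square summable full orbits with the functions $\Phi\in L^2(\T;X)$ such that $T\Phi(\lambda)=\lambda\Phi(\lambda)$ almost everywhere. For any null set $Z$, the vector $h_0$ lies in the closed span of the $\Phi(\lambda)$ with $\lambda\notin Z$. Hence (2) implies (3).

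Assume (3), and let $u$ be orthogonal to $\mathcal R(T)$. The orthogonal projection $P_\lambda$ onto $\ker(T-\lambda)$ is the strong limit of $(I+k(T-\lambda)^*(T-\lambda))^{-1}$ as $k\to\infty$. So $\Phi(\lambda)=P_\lambda u$ is measurable and bounded, and its integral belongs to $\mathcal R(T)$. It follows that
\[
0=\int\langle P_\lambda u,u\rangle\,d\lambda=\int\|P_\lambda u\|^2\,d\lambda .
\]
Thus $u\perp\ker(T-\lambda)$ for almost every $\lambda$, and $u=0$ by (3).
\end{proof}

\section{Further results}\label{further}

All the weights in the scales of \cite{EM1,EM2} are monotone. We now show that for such weights much thinner sets of eigenvalues are enough. In this section $X$ is a separable complex Banach space. For a diffuse monotone matrix $A$ we put
\[
\theta_n=\frac1{\sigma_n}\Big(\alpha_1+\alpha_n+\sum_{k<n}|\alpha_{k+1}-\alpha_k|\Big).
\]
The bracket is at most $2\alpha_n+O(1)$, so $\theta_n\to0$.

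\begin{lemma}\label{windows}
Let $A$ be diffuse and monotone. If a bounded real sequence $u$ satisfies $\frac1L\sum_{i=0}^{L-1}u_{k+i}\leq c$ for all $k\in\N$, then $M_n(u)\leq c+L\|u\|_\infty\theta_n$. In particular, infinite sets with bounded gaps have positive lower $A$-density.
\end{lemma}

\begin{proof}
By summation by parts, shifting $u$ by one step changes $M_n(u)$ by at most $\|u\|_\infty\theta_n$. Averaging over the shifts by $0,\dots,L-1$ gives the inequality. For the last assertion take $u=-\one_E$ and $c=-1/L$ with $L$ large.
\end{proof}

Let $Y$ be the linear span of the unimodular eigenvectors of $T$. Random sums of eigenvectors with independent eigenvalues, and the replacement of eigenvectors by nearby ones, are tools from Grivaux's paper \cite{Gr}. What we need in addition is a bound on \emph{all} the means $M_n$.

\begin{lemma}\label{step}
Assume that the unimodular eigenvectors of $T$ are perfectly spanning, and let $A$ be diffuse and monotone. For all $v\in Y$, $y\in X$ and $\eta>0$ there is $z\in Y$ such that
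\[
\|z\|\leq\eta,\qquad\sup_nM_n\big((\|T^kz\|)_k\big)\leq3\eta,
\]
and the set $\{k\in\N:\|T^k(v+z)-y\|<2\eta\}$ is infinite with bounded gaps.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of unimodular eigenvectors. Remove from $\mathcal E$ every relatively open subset on which only countably many eigenvalues occur, and call the remainder $\mathcal E_0$. By the Lindel\"of property, only countably many eigenvalues occur on the removed part. So $\mathcal E_0$ spans a dense subspace. It is stable under multiplication by non-zero scalars. Moreover, each of its points can be approximated by points of $\mathcal E_0$ whose eigenvalues avoid any given countable set.

Write $v$ as a finite sum of unimodular eigenvectors, with eigenvalues $\mu=(\mu_i)$. Call a finite list $(\lambda_j)$ in $\T$ \emph{free} if a product $\prod_j\lambda_j^{k_j}$ with $k_j\in\Z$ lies in the group generated by the $\mu_i$ only when all the $k_j$ vanish. A free list stays free when we add to it any point outside a suitable countable set.

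Choose $w_1,\dots,w_p\in\mathcal E_0$ with $\|y-v-\sum_iw_i\|<\eta$. Let $u_1,\dots,u_d$ be the list in which each $w_i/m$ is repeated $m$ times. For $m$ large,
\[
\Big\|y-v-\sum_ju_j\Big\|<\eta\qquad\text{and}\qquad\int_{\T^d}\Big\|\sum_j\omega_ju_j\Big\|\,d\omega<\eta,
\]
because the integral is at most $m^{-1/2}\sum_i\|w_i\|$. By perturbing the $u_j$ inside $\mathcal E_0$, we may keep both inequalities and assume that their eigenvalues $\lambda=(\lambda_j)$ form a free list. The rotation by $\lambda$ on $\T^d$ is then uniquely ergodic. So there is $L$ such that
\begin{equation}\label{unif}
\max_{\omega\in\T^d}\ \frac1L\sum_{i=0}^{L-1}\Big\|T^i\sum_j\omega_ju_j\Big\|<\eta .
\end{equation}

Put $B=1+2\sum_j\|u_j\|$, and choose $n_0$ with $LB\theta_n\leq\eta$ for all $n\geq n_0$. Then choose $u_j'\in\mathcal E_0$, with eigenvalues $\lambda'=(\lambda_j')$, such that the list $(\lambda,\lambda')$ is free. We take each $u_j'$ so close to $u_j$ that:
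\begin{itemize}
\item inequality \eqref{unif} also holds for $(u_j')$;
\item $\sum_j(\|u_j\|+\|u_j'\|)\leq B$;
\item the vector $z=\sum_j(u_j-u_j')$ satisfies $\|T^kz\|\leq\eta$ for $0\leq k\leq n_0$.
\end{itemize}
The sequence $(\|T^kz\|)_k$ is bounded by $B$, and its averages over $L$ consecutive indices are at most $2\eta$. Its means $M_n$ are therefore at most $\eta$ for $n\leq n_0$, and at most $3\eta$ for $n\geq n_0$ by Lemma \ref{windows}.

Finally, \eqref{unif} for $(u'_j)$ provides $\omega\in\T^d$ with $\|\sum_j\omega_ju_j'\|<\eta$. By freeness and Kronecker's theorem, the closed group generated by $(\mu,\lambda,\lambda')$ contains $(1,1,\omega)$. So the powers $(\mu,\lambda,\lambda')^k$ enter any neighborhood of this point with bounded gaps. For such $k$, the vector $T^k(v+z)$ is as close as we wish to $v+\sum_ju_j-\sum_j\omega_ju_j'$, whose distance to $y$ is less than $2\eta$.
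\end{proof}

\begin{theorem}\label{perfect}
An operator on a separable complex Banach space with perfectly spanning unimodular eigenvectors is $A$-frequently hypercyclic for every diffuse monotone matrix $A$.
\end{theorem}

\begin{proof}
Let $(y_l)$ be a dense sequence, and put $v_0=0$ and $\eta_1=1$. Given $v_{l-1}$ and $\eta_l$, apply Lemma \ref{step} to $(v_{l-1},y_l,\eta_l)$ to get $z_l$. Then put
\[
v_l=v_{l-1}+z_l,\qquad\delta_l=\underline d_A\big(\{k:\|T^kv_l-y_l\|<2\eta_l\}\big),\qquad\eta_{l+1}=\delta_l\eta_l/12 .
\]
Here $\delta_l>0$ by Lemma \ref{windows}. The series $x=\sum_lz_l$ converges, and for all $n$ and $l$,
\[
M_n\big((\|T^k(x-v_l)\|)_k\big)\leq3\sum_{j>l}\eta_j\leq\delta_l\eta_l/2 .
\]
By Markov's inequality, the set $\{k:\|T^kx-y_l\|<3\eta_l\}$ has lower $A$-density at least $\delta_l/2$. Since $\eta_l\to0$, the vector $x$ is $A$-frequently hypercyclic.
\end{proof}

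In the other direction, monotone weights already detect eigenvectors on a Hilbert space. The second half of the proof below is a classical argument; compare \cite{BG,Fl,GLM}.

\begin{theorem}\label{spanning}
Let $T$ be an operator on a separable complex Hilbert space $X$. If $T$ is $A$-frequently hypercyclic for every diffuse monotone matrix $A$, then its unimodular eigenvectors are spanning.
\end{theorem}

\begin{proof}
Suppose that a unit vector $e$ is orthogonal to $Y$, and let $U$ be the closed ball of center $e$ and radius $1/2$. There is $s$ such that, for every $q$, some set $N(x,U)$ meets each of $q$ consecutive intervals of length $s$. Otherwise, for each $l$ this would fail for $s=l^2$ and some $q=q_l$, and the matrix of Lemma \ref{weights} would contradict the hypothesis.

Starting such orbits at a visit to $U$, we find $x_q\in U$ such that $N(x_q,U)$ meets every interval of $2s$ integers contained in $[1,q]$. Let $x$ be the weak limit of a subsequence of $(x_q)$. Since $U$ is weakly closed, $N(x,U)$ meets every interval of $2s$ positive integers. In particular the orbit of $x$ is bounded.

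Fix a Banach limit $\operatorname{LIM}$. Let $H$ be the Hilbert space obtained from $\ell^\infty$, by quotient and completion, for the seminorm $(\operatorname{LIM}|u_k|^2)^{1/2}$. The shift induces a unitary operator $V$ on $H$. Define $J:X\to H$ by $Ja=(\langle a,T^kx\rangle)_k$. Then $JT^*=VJ$ and $Je\neq0$. By Bessel's inequality, $J$ is a Hilbert--Schmidt operator.

Compose $J$ with the orthogonal projection onto the closed span of the vectors $V^kJe$, $k\in\Z$, and apply the spectral theorem. We obtain a non-zero finite measure $\mu$ on $\T$ and a Hilbert--Schmidt operator $J':X\to L^2(\mu)$ such that $J'e=1$ and $(J'T^*a)(\lambda)=\bar\lambda\,(J'a)(\lambda)$. Such an operator has the form $(J'a)(\lambda)=\langle a,\Phi(\lambda)\rangle$ with $\Phi\in L^2(\mu;X)$. It follows that $T\Phi(\lambda)=\lambda\Phi(\lambda)$ and $\langle e,\Phi(\lambda)\rangle=1$ for $\mu$-almost every $\lambda$. This contradicts $e\perp Y$.
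\end{proof}

\section{Operators which separate the criteria}\label{examples}

We first check that in Theorem \ref{main} the random criterion cannot be replaced by the classical one, and that the subsequences cannot be omitted from assertion (2). We use a standard way of prescribing the unimodular eigenvalues.

Let $H$ be the Hilbert space of all $x\in\C^\Z$ with $\sum_n|x_n|^2/(1+n^2)<\infty$, and let $(Bx)_n=x_{n+1}$. For $\lambda\in\T$, the kernel of $B-\lambda$ is spanned by $u_\lambda=(\lambda^n)_n$, which depends continuously on $\lambda$. If $f\in C^\infty(\T)$, the continuous functional $x\mapsto\sum_n\hat f(n)x_n$ sends $u_\lambda$ to $f(\lambda)$. Hence, for $Z\subset\T$,
\begin{equation}\label{closure}
u_\lambda\in\overline{\operatorname{span}}\{u_\mu:\mu\in Z\}\iff\lambda\in\overline Z .
\end{equation}
For a non-empty compact set $K\subset\T$, let $T_K$ be the restriction of $B$ to $\overline{\operatorname{span}}\{u_\mu:\mu\in K\}$. By \eqref{closure}, its set of unimodular eigenvalues is $K$.

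\begin{proposition}
Let $K\subset\T$ be a non-empty perfect set. Then $T_K$ is $A$-frequently hypercyclic for every diffuse monotone $A$. It is so for every diffuse $A$ if and only if each non-empty relatively open subset of $K$ has positive Lebesgue measure. In particular:
\begin{enumerate}[\rm(1)]
\item some Hilbert space operator is $A$-frequently hypercyclic for every diffuse $A$ but does not satisfy the Frequent Hypercyclicity Criterion;
\item some Hilbert space operator is $A$-frequently hypercyclic for every diffuse monotone $A$ but not for every diffuse $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{closure}, the eigenvectors with eigenvalues in $\T\setminus Z$ span a dense subspace exactly when $K\setminus Z$ is dense in $K$. The first two assertions therefore follow from Theorems \ref{perfect} and \ref{hilbert}.

For (1), restrict the Lebesgue measure to a compact set of positive measure containing no root of unity, and let $K$ be the support of this restriction. Then $T_K$ has no non-zero periodic point, so it cannot satisfy the hypotheses of Theorem \ref{fhcc}. For (2), take a perfect set of measure zero.
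\end{proof}

We do not know whether the assumption on the type can be removed from Theorem \ref{main}. Our last example shows that some assumption on the space is needed.

We build a countable tree $V$ by generations. Generation $0$ consists of a root $o$. To each vertex $v$ of generation $g$ and each $n\in\N$ we attach a new path $(v,n,1),\dots,(v,n,n)$, and these paths form generation $g+1$. The parent map is given by $\pi(v,n,1)=v$ and $\pi(v,n,j)=(v,n,j-1)$ for $j\geq2$. Put $w(o)=1$ and $w(v,n,j)=2^{-j}$. The space $X=\ell^1(V,w)$ is isometric to $\ell^1$. The formulas $Te_o=0$ and $Te_u=e_{\pi(u)}$ define an operator on $X$ of norm at most $2$.

\begin{theorem}
This operator on $\ell^1$ is $A$-frequently hypercyclic for every diffuse matrix $A$, although $\mathcal R(T)=\{0\}$.
\end{theorem}

\begin{proof}
Define linear maps $S_n$ on the finitely supported vectors by $S_ne_v=e_{(v,n,n)}$. For each such vector $y$ we have $T^nS_ny=y$, and $T^ky=0$ for $k$ large. Hence there is a constant $C(y)$ with
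\[
\|T^mS_ny\|\leq C(y)\,2^{-|m-n|}\qquad(m\geq0,\ n\geq1).
\]
Let $(y_l)$ be a dense sequence of finitely supported vectors. Choose $N_l$ such that $4C(y_k)2^{-N_l}\leq2^{-l}$ for all $k\leq l$, and let $(E_l)$ be given by Lemma \ref{sets}. The series $x=\sum_l\sum_{n\in E_l}S_ny_l$ converges absolutely, and Lemma \ref{sets}(a) gives $\|T^mx-y_l\|\leq(l+1)2^{-l}$ for $m\in E_l$. Since $\underline d_A(E_l)>0$ by Lemma \ref{sets}(b) and (c), the vector $x$ is $A$-frequently hypercyclic.

Now let $(h_j)$ be a full orbit whose random series converge almost surely, and put $f(v)=(\sum_j|h_j(v)|^2)^{1/2}$. Kahane's theorem and Khintchine's inequality give $\sum_vw(v)f(v)<\infty$. Since $h_{j+1}(v)=\sum_{\pi(u)=v}h_j(u)$, we have
\[
f(v)\leq\sum_{\pi(u)=v}f(u).
\]
We iterate this inequality to the end of the finite path containing $v$, the root being regarded as a path by itself. This bounds $f(v)$ by the sum of $f$ over the first vertices of all the paths attached to that path.

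For $g\geq1$, let $b_g$ be the sum of $f$ over the first vertices of the paths of generation $g$. We have just shown that $f(v)\leq b_{g+1}$ for every $v$ of generation $g$, and that $b_g\leq b_{g+1}$. First vertices have weight $1/2$, so $\sum_gb_g<\infty$. Therefore all the $b_g$ vanish, and $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} K. Agneessens, \emph{Frequently hypercyclic random vectors}, arXiv:2204.10091.

\bibitem{AS} E. Akbas, S. Sra, \emph{Tighter bounds on Koml\'os discrepancy: existence and algorithmic results}, arXiv:2609.27172.

\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman, S. Moran, \emph{A theory of PAC learnability of partial concept classes}, Proc. 62nd IEEE Symposium on Foundations of Computer Science (FOCS 2021), 658--671.

\bibitem{BG} F. Bayart, S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

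\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron, Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

\bibitem{BM} F. Bayart, \'E. Matheron, \emph{Mixing operators and small subsets of the circle}, J. Reine Angew. Math. \textbf{715} (2016), 75--123.

\bibitem{BR} F. Bayart, I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{BL} W. Bednorz, R. Lata{\l}a, \emph{On the boundedness of Bernoulli processes}, Ann. of Math. (2) \textbf{180} (2014), 1167--1203.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris, Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. \textbf{366} (2016), 545--572.

\bibitem{BP} J. B\`es, A. Peris, \emph{Hereditarily hypercyclic operators}, J. Funct. Anal. \textbf{167} (1999), 94--112.

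\bibitem{BoGE} A. Bonilla, K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404; erratum, \textbf{29} (2009), 1993--1994.

\bibitem{CEMM} S. Charpentier, R. Ernst, M. Mestiri, A. Mouze, \emph{Common frequent hypercyclicity}, arXiv:2008.13393.

\bibitem{DU} J. Diestel, J. J. Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{EEM} R. Ernst, C. Esser, Q. Menet, \emph{$\mathcal U$-frequent hypercyclicity notions and related weighted densities}, arXiv:1907.05502.

\bibitem{EM1} R. Ernst, A. Mouze, \emph{A quantitative interpretation of the frequent hypercyclicity criterion}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 898--924.

\bibitem{EM2} R. Ernst, A. Mouze, \emph{Frequent universality criterion and densities}, arXiv:1807.04171.

\bibitem{Fl} E. Flytzanis, \emph{Unimodular eigenvalues and linear chaos in Hilbert spaces}, Geom. Funct. Anal. \textbf{5} (1995), 1--13.

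\bibitem{Gr} S. Grivaux, \emph{A new class of frequently hypercyclic operators}, Indiana Univ. Math. J. \textbf{60} (2011), 1177--1201.

\bibitem{GLM} S. Grivaux, A. L\'opez-Mart\'inez, \emph{Recurrence properties for linear dynamical systems: an approach via invariant measures}, J. Math. Pures Appl. \textbf{169} (2023), 155--188.

\bibitem{GFL} S. Guo, E. X. Fang, J. Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem{KL} S. R. Karingula, S. Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979.

\bibitem{KeLi} D. Kerr, H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{LM} R. Lata{\l}a, D. Matlak, \emph{Royen's proof of the Gaussian correlation inequality}, in: Geometric aspects of functional analysis, Lecture Notes in Math. 2169, Springer, 2017, 265--275.

\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

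\bibitem{Menet} Q. Menet, \emph{A bridge between $\mathcal U$-frequent hypercyclicity and frequent hypercyclicity}, arXiv:1904.04818.

\bibitem{MP} M. Murillo-Arcila, A. Peris, \emph{Strong mixing measures for linear operators and frequent hypercyclicity}, J. Math. Anal. Appl. \textbf{398} (2013), 462--465.

\bibitem{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{Ro} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014), 139--145.

\end{thebibliography}

\end{document}
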